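\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ze}{\zeta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Rate of convergence for the Lam\'e spectrum]
{The optimal rate of convergence\\ for the spectrum of the generalized Lam\'e operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
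Borcea and Shapiro found the limiting density of the roots of the spectral
polynomials of the Lam\'e operator with three real singular points. We
determine the rate of convergence, and we do so for any number of distinct
complex singular points and arbitrary complex exponents. For every finite $p$
the Wasserstein distance $W_p$ between the distribution of the Van Vleck
polynomials of level $n$ and its limit has exact order $1/n$. The distance
$W_\infty$, which accounts for every single Van Vleck polynomial, has the same
order up to a power of $\log n$. Under the hypotheses of Borcea and Shapiro
the logarithm is not needed.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Polynomial solutions of Lam\'e's equation arose in the theory of ellipsoidal
harmonics. Since Heine \cite{He} and Stieltjes \cite{St} they have been studied
for the {\em generalized Lam\'e equation}
\begin{equation}\label{eq:lame}
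S''(z)+\sum_{i=1}^l\frac{\al_i}{z-a_i}\,S'(z)=\theta_n\frac{V(z)}{Q(z)}\,S(z),
\qquad Q(z)=\prod_{i=1}^l(z-a_i),
\end{equation}
where $a_1,\dots,a_l\in\bC$ are distinct and $\al_1,\dots,\al_l\in\bC$. Put
$r=l-2$ and $\theta_n=n(n-1+\sum\al_i)$. A monic polynomial $V$ of degree $r$
is a {\em Van Vleck polynomial of level $n$} if \eqref{eq:lame} has a monic
polynomial solution $S$ of degree $n$. For large $n$ these polynomials form a
multiset $\cV_n$ with $\binom{n+r}{r}$ elements \cite{Sh1}. If the $a_i$ are
real and the $\al_i$ are positive, Stieltjes' theorem says that the elements of
$\cV_n$ are distinct and correspond bijectively to the ways of distributing the
$n$ zeros of $S$ among the $r+1$ open intervals between consecutive $a_i$. We
identify $V$ with its coefficient vector in $\bC^r$, write $\nu_n$ for the
counting measure of $\cV_n$, and set $\mu_n=\nu_n/\binom{n+r}{r}$. For $l=3$ we
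have $V=z-t$, and in the coordinate $t$ the measure $\mu_n$ is the
root-counting measure of the {\em spectral polynomial} of level $n$.

For $l=3$, real $a_i$ and positive $\al_i$, Borcea and Shapiro
\cite[Theorem 1]{BS} proved that $\mu_n$ converges, and expressed the limiting
density by complete elliptic integrals. They asked what happens for complex
$a_i$ and for $l\ge4$. Convergence for complex cubics was obtained by Shapiro,
Takemura and Tater \cite{STT}; see \cite{Sh2} for operators of higher order.
For arbitrary $l$, Mart\'\i nez-Finkelshtein and Rakhmanov \cite{MR1} described
the possible limits of individual solutions by quadratic differentials with
closed trajectories. The quantitative result closest to ours is in their paper
\cite{MR2}. It gives Bohr--Sommerfeld conditions, with error $O(n^{-2})$, for
those $V$ whose zero-carrying arcs stay a fixed distance apart. Already for
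$l=3$ this leaves out a positive proportion of the spectrum, so it yields no
rate for $\mu_n$. Below we find the exact rate for all $l$, all $a_i$ and all
$\al_i$. The existence of the limit is proved along the way.

We first describe the limit. Put $q=V/Q$, let $Z$ be the set of zeros of $QV$,
and give $\bC$ the flat metric $|q|^{1/2}|dz|$. Off $Z$ the function
$\xi=\int\sqrt q\,dz$ is a local isometry, defined up to sign and translation.
By a {\em geodesic} we mean a curve in $\bC\setminus Z$ that is straight in the
coordinate $\xi$. It is {\em vertical} if $\Re\xi$ is constant on it. Closed
geodesics sweep out maximal flat cylinders. One of these, the {\em outer
cylinder}, surrounds $\infty$ and consists of vertical geodesics of length
$2\pi$. Any other cylinder of circumference at most $100$ is called a
{\em ring}; the value of this bound is unimportant. A {\em class} is the free
homotopy class in $\bC\setminus\{a_1,\dots,a_l\}$ of a Jordan curve enclosing
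at least two, but not all, of the $a_i$. Each ring belongs to a class, and a
class $e$ contains at most one ring. We denote its width by $h_e(q)$, with
$h_e(q)=0$ if there is no such ring, and put
$$\la_e(q)=\pm\frac1{2\pi i}\oint\sqrt q\,dz,\qquad \Re\la_e\ge0,$$
where the integral is taken once around the ring.

A {\em system} is a set $T$ of classes having disjoint representatives. One has
$|T|\le r$, and $T$ is {\em full} if $|T|=r$. Let the symbol $\infty$ stand for
a large circle. Each $e\in T\cup\{\infty\}$ is the outer boundary of one of the
{\em pieces} into which these curves cut the plane. Given numbers $x_e$, let
$\hat x_e$ be $x_e$ minus the sum of the $x_f$ over the inner boundary curves
$f$ of this piece.

For a full system $T$ let $\Omega_T$ be the set of all $\la\in\bR^T$ with the
following two properties. First, $\hat\la_e\ge0$ for $e\in T\cup\{\infty\}$,
where $\la_\infty=1$. Second, for some $V$ there are rings in all the classes
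$e\in T$, with $\la_e(q)=\la_e$, which together with the outer cylinder cover
almost all of $\bC$. We shall see that $V=V_T(\la)$ is then unique and
continuous in $\la$, and that only finitely many $\Omega_T$ are non-empty.
Define
$$\mu_Q=r!\sum_{T\text{ full}}(V_T)_*\big(\text{Lebesgue measure on }\Omega_T\big).$$

For probability measures $\mu,\mu'$ on $\bC^r$ and $1\le p\le\infty$, the
Wasserstein distance $W_p(\mu,\mu')$ is the infimum of the $L^p$-norm of
$|V-V'|$ over all couplings of $\mu$ and $\mu'$. In particular, $W_1$ is the
largest difference between the integrals of a $1$-Lipschitz function. Our main
results are as follows.

\begin{theorem}\label{th:main}
Let $l\ge3$, let $a_1,\dots,a_l\in\bC$ be distinct and let
$\al_1,\dots,\al_l\in\bC$. Then $\mu_Q$ is a probability measure, and there are
positive constants $c,C,C_p$ such that the following holds for all large $n$.
\begin{itemize}
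\item[(i)] For $1\le p<\infty$,
$$\frac cn\le W_p(\mu_n,\mu_Q)\le\frac{C_p}{n}.$$
\item[(ii)] $W_\infty(\mu_n,\mu_Q)\le(\log n)^{\kappa}/n$, where $\kappa$
depends only on $l$.
\item[(iii)] If $l=3$, the $a_i$ are real and the $\al_i$ are positive, then
$W_\infty(\mu_n,\mu_Q)\le C/n$, and the distribution functions of $\mu_n$ and
$\mu_Q$ differ everywhere by at most $C/n$.
\end{itemize}
\end{theorem}

The upper bounds in (i) and (ii) come from an approximate self-similarity of
the whole spectrum.

\begin{theorem}\label{th:match}
Let $\cV'$ be either of the following multisets:
\begin{itemize}
\item[(i)] the Van Vleck polynomials of level $n$ for the same $Q$ and other
fixed exponents $\al_i'$;
\item[(ii)] the union of $\binom{r+1}{j}$ copies of $\cV_{(n-j)/2}$ over all
$j\equiv n\pmod 2$, $0\le j\le r+1$.
\end{itemize}
For large $n$ there is a bijection $V\mapsto V'$ from $\cV_n$ to $\cV'$ with
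$|V-V'|\le(\log n)^\kappa/n$, where $\kappa$ depends only on $l$. Every ring of
$V$ of width at least $n^{-1/2}$ is present for $V'$ as well, and the two
values of $\la_e$ differ by $O(1/n)$. All of this is locally uniform in the
$a_i$.
\end{theorem}

\begin{corollary}\label{cor:roots}
The root-counting measure of $\prod_{V\in\cV_n}V$ converges to the
$\mu_Q$-average of the root-counting measure of $V$, and the
$W_\infty$-distance between them is $O\big(((\log n)^\kappa/n)^{1/r}\big)$. In
the situation of Theorem~\ref{th:main}\,{\rm(iii)}, the $j$-th smallest root of
the spectral polynomial is within $O(1/n)$ of the $\frac j{n+1}$-quantile of
the density found in \cite{BS}, uniformly in $j$.
\end{corollary}

\begin{remark}
The lower bound in Theorem~\ref{th:main} holds for every probability measure
with at most $\binom{n+r}{r}$ atoms. So for $p<\infty$ no set of this size
approximates $\mu_Q$ better than $\cV_n$ does, apart from a constant factor.
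\end{remark}

Let us comment on the method and its sources. We use no connection formulas, so
the many ways in which turning points can collide need not be classified. A
ring that is not too thin carries an integer, the number of zeros of $S$ which
it encloses. This is the quantization of \cite{MR2}, made uniform down to width
$(\log n)^2/n$. These integers almost determine $V$, by a quantitative form of
the length--area argument behind the uniqueness theorems in \cite{HM,Str}. They
are conserved when the $a_i$ move, and grafting lets us move the $a_i$ to a
position where Stieltjes' theorem applies. There Theorem~\ref{th:match}\,(ii)
reduces to dividing the occupation numbers by $2$ with remainder.

\section{Proofs}

Throughout, $a=(a_1,\dots,a_l)$ ranges over a compact set of configurations of
distinct points, and the $\al_i$ and $V$ range over bounded sets. The constants
$c,C$ and the meaning of ``large $n$'' depend only on these sets. We put
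$$L=\log n,\qquad \de_0=L^2/n.$$
We first state six lemmas and deduce Theorem~\ref{th:main} from them and from
Theorem~\ref{th:match}. The lemmas and Theorem~\ref{th:match} are proved
afterwards, independently of Theorem~\ref{th:main}.

We use three standard facts from \cite[\S\S14, 16, 24]{Str}.
\begin{itemize}
\item[(S1)] A closed geodesic, traversed once, is a Jordan curve enclosing at
least two of the $a_i$. Homotopic closed geodesics lie in the same cylinder.
\item[(S2)] In a simply connected domain where a quadratic differential is
holomorphic, a geodesic arc is a shortest connection between its ends.
\item[(S3)] If a closed geodesic has period $b=\oint\sqrt q\,dz$, then
$\int_\ga|\Re(u\sqrt q\,dz)|\ge|\Re(ub)|$ for every homotopic closed curve
$\ga$ and every $u\in\bC$. In particular $\ga$ has length at least $|b|$.
\end{itemize}

Let $d(z)$ be the Euclidean distance from $z$ to $Z$, and let $\si(z)$ be the
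minimum of $1$ and the flat distance from $z$ to $Z$. Write $ds$ and $dA_q$ for
flat length and flat area. For a system $T$ of disjoint rings put
$$J_T(q)=\int\frac{dA_q}{\si},$$
where the integral is over the complement of these rings and of the outer
cylinder. For $q=V/Q$ and $\tilde q=\tilde V/Q$ put
$$\om=\min_\pm\big|\sqrt q\pm\sqrt{\tilde q}\big|,\qquad
\rho=\rho(q,\tilde q)=\|\om\|_{L^2(\bC)}.$$

\begin{lemma}\label{lm:alg}
For large $n$ the multiset $\cV_n$ is the solution set of $r$ equations,
polynomial in $V$ and holomorphic in $(a,\al)$. It is bounded uniformly in $n$,
has $\binom{n+r}{r}$ elements and varies continuously with $(a,\al)$. The
solution $S$ is a holomorphic function of $(a,\al,V)$. If $\al_l=0$, then
$\cV_n$ is the union of
\begin{itemize}
\item[(a)] the Van Vleck polynomials of level $n-1$ for the exponents
$\al_1,\dots,\al_{l-1},2$, each moved by $O(n^{-2})$, and
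\item[(b)] the Van Vleck polynomials of level $n$ for the points
$a_1,\dots,a_{l-1}$, each multiplied by $z-a_l$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lm:flat}
Let $0<t\le1/2$.
\begin{itemize}
\item[(a)] $c\,|q|^{1/2}d\le\si\le C|q|^{1/2}d$.
\item[(b)] A geodesic $\ga$ of bounded length meets $\{\si<t\}$ in a set of
length at most $Ct$, and
$$\int_{\ga\cap\{\si\ge t\}}\frac{ds}{\si}\le C\log\frac1t,\qquad
\int_{\ga\cap\{\si\ge t\}}\frac{ds}{\si^2}\le\frac Ct,\qquad
\int_{\{\si<t\}}\frac{dA_q}{\si}\le Ct.$$
The integral of $dA_q/\si$ over a ring of width at most $t$ is at most
$Ct\log(1/t)$.
\item[(c)] Every curve belonging to a class has length at least $c$. Rings have
bounded width, and for $a$ near a given configuration they belong to a bounded
number of classes.
\item[(d)] The width $h_e$ is upper semicontinuous in $(a,V)$. A ring of
circumference less than $100$ varies continuously with $(a,V)$, and so does its
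width.
\item[(e)] $c\,|V-\tilde V|\le\rho\le C|V-\tilde V|^{1/2}$ and
$\om\le C\rho\,|q|^{1/2}/\si$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lm:rigid}
Let $0<\de\le1/2$.
\begin{itemize}
\item[(a)] If $\rho\le\de$ and $q$ has a ring $e$ of circumference at most
$10$, then $h_e(\tilde q)\ge h_e(q)-C\de\log(1/\de)$.
\item[(b)] Let $T$ be a system of disjoint rings of circumference at most $10$,
both for $q$ and for $\tilde q$. If $J_T(q)$, $J_T(\tilde q)$ and
$|\la_e(q)-\la_e(\tilde q)|$, $e\in T$, are all at most $\de$, then
$\rho\le C\de\log(1/\de)$.
\end{itemize}
\end{lemma}

Call a ring {\em wide} if its width is at least $\de_0$.

\begin{lemma}\label{lm:wkb}
Let $V\in\cV_m$, where $n/3\le m\le n$ and $n$ is large.
\begin{itemize}
\item[(a)] In a wide ring $e$ the polynomial $S$ has no zeros at distance
$\de_0/4$ or more from the boundary. If $n_e$ is the number of zeros enclosed
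by the middle geodesic, then $\la_e=n_e/m+O(1/n)$. Wide rings have
circumference less than $7$ and are pairwise disjoint.
\item[(b)] Normalize $\xi(z)=0$. If the local inverse of $\xi$ extends to a map
of the rectangle $|\Re\xi|<2\de_0$, $|\Im\xi|<11$ into $\bC\setminus Z$, then
$z$ lies in a wide ring or in the outer cylinder.
\item[(c)] The system $T$ of all wide rings satisfies $J_T(q)\le C\de_0L^2$.
\end{itemize}
\end{lemma}

We call $n_e$ the {\em label} of the wide ring $e$ and put $n_\infty=m$. By
Lemmas~\ref{lm:flat}\,(d) and~\ref{lm:wkb}\,(a), when $(a,\al)$ and
$V\in\cV_m$ move slightly, no new wide rings appear, and the rings that stay
wide keep their labels. For a system $T$ and $e\in T\cup\{\infty\}$, let
$k_e+1$ be the number of inner boundary curves of the piece of $e$ plus the
number of points $a_i$ in it. Then $k_e\ge1$ and $\sum k_e=r+1$.

\begin{lemma}\label{lm:path}
Let $T$ be a system of disjoint rings of $q$ of circumference at most $10$, and
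let $c_0>0$. There is a path $(a^s,V^s)$, $0\le s\le1$, starting at $(a,V)$,
with the following properties.
\begin{itemize}
\item[(a)] It stays in a compact set that depends only on $c_0$ and on the sets
over which $a$ and $V$ range.
\item[(b)] Along it the rings $T$ stay disjoint and keep their $\la_e$, their
widths do not decrease, and $J_T$ does not increase.
\item[(c)] Let $n$ be large, $n/3\le m\le n$, and let $n_e\ge c_0m$, $e\in T$,
be integers. For the configuration $a^1$, the number of elements of $\cV_m$
having wide rings $T$ with labels $n_e$ is
\begin{equation}\label{eq:count}
\prod_{e\in T\cup\{\infty\}}\big(\text{coefficient of $x^{\hat n_e}$ in }
(1-x)^{-k_e}\big).
\end{equation}
For each such element these rings have width at least $1$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lm:one}
Let $T$ be a full system of disjoint rings of $q$, of widths at least
$n^{-1/2}$, with $J_T(q)\le n^{-2/3}$. Let $n_e$ be integers with $n_\infty=n$,
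all $\hat n_e\ge0$ and $|\la_e(q)-n_e/n|\le n^{-2/3}$. If $n$ is large, then
exactly one element of $\cV_n$ has wide rings $T$ with labels $n_e$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Write $|\nu|$ for the mass of a measure $\nu$. Write $\nu\approx\nu'$ if
$|\nu|=|\nu'|$ and the normalized measures are at $W_\infty$-distance
$O(L^\kappa/n)$, with $\kappa$ depending only on $l$. Such relations can be
added, and a bounded number of them can be composed.

\smallskip\noindent{\em Step 1. Doubling the level.}
Let $\beta$ be the density of a sum of $r+1$ independent random variables
uniform on $[0,1]$. Twice such a variable is a uniform variable plus an
independent fair bit. Hence $\sum_j\binom{r+1}{j}\beta(2t-j)=2^r\beta(t)$,
the usual two-scale relation for $B$-splines. Also
$\sum_{j=1}^r\beta(j)=1$. Put
$$M_n=\sum_{j=1}^r\beta(j)\,\nu_{n-j}.$$
Theorem~\ref{th:match}\,(ii) gives
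$$M_{2n}\approx\sum_m\sum_j\binom{r+1}{j}\beta(2n-2m-j)\,\nu_m=2^rM_n.$$
The errors are summable along the sequence $2^jn$. So for fixed $n$ and $\al$
the normalized measures $M_{2^jn}$ converge, locally uniformly in $a$, to a
probability measure $\mu^a$. It is weakly continuous in $a$, and
\begin{equation}\label{eq:Mn}
M_n\approx|M_n|\,\mu^a .
\end{equation}
In the next two steps we show that $\mu^a=\mu_Q$, whichever $n$ and $\al$ were
fixed.

\smallskip\noindent{\em Step 2. Full systems.}
Call $V$ a {\em Strebel point} with system $T$ if its vertical rings form the
system $T$ and $J_T(q)=0$. Any limit $V$ of Van Vleck polynomials $V_j$ of
growing levels is a Strebel point. Indeed, for $z$ off finitely many arcs the
vertical geodesic of $q$ through $z$ extends for length $12$ in both
directions. Then Lemma~\ref{lm:wkb}\,(b) applies to $V_j$ at $z$ for large $j$,
and by Lemma~\ref{lm:wkb}\,(a) this geodesic closes up with length at most
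$2\pi$. Moreover, a ring of $V$ of circumference less than $100$ is wide for
$V_j$ when $j$ is large. Hence it is vertical, and $\la_e$ is the limit of the
normalized labels. In particular all $\hat\la_e\ge0$.

By Lemma~\ref{lm:rigid}\,(b) the point $V_T(\la)$ is unique. By
Lemmas~\ref{lm:one}, \ref{lm:wkb}\,(c) and~\ref{lm:rigid}\,(b) it is a limit of
Van Vleck polynomials, so all these points lie in one bounded set. Therefore
$V_T$ is continuous, again by Lemma~\ref{lm:rigid}\,(b), and boundedly many
$\Omega_T$ are non-empty.

For a full $T$ let $U_T$ be the open set of those $V$ that have rings of
circumference less than $10$ in all classes of $T$. Let $f$ be continuous with
compact support in $U_T$. For $\la\in\bR^T$ let $F_n(\la)$ be the sum of $f(V)$
over the $V\in\cV_n$ having wide rings $T$ with labels
$\lfloor n\la_e\rfloor$. By Lemma~\ref{lm:one}, $|F_n|\le\max|f|$ for large
$n$. If $\la\in\Omega_T$ and all $\hat\la_e>0$, then
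$F_n(\la)\to f(V_T(\la))$ by Lemmas~\ref{lm:one} and~\ref{lm:rigid}\,(b). If
$\la\notin\Omega_T$, then $F_n(\la)=0$ for large $n$ by the first paragraph of
this step. Dominated convergence gives
$$n^{-r}\int f\,d\nu_n=\int F_n\,d\la\longrightarrow
\int_{\Omega_T}f(V_T(\la))\,d\la .$$
Thus $\mu^a-\mu_Q$ is a nonnegative measure, carried by the Strebel points
whose system is not full.

We also need the estimate
\begin{equation}\label{eq:layer}
\mu_Q\{V:\text{ some vertical ring has width less than }t\}\le C\sqrt t .
\end{equation}
Let $t$ be small, and let two points of $\Omega_T$ differ only in the
coordinate $e$, both having $t/2\le h_e<t$. Lemma~\ref{lm:flat}\,(b) and
Lemma~\ref{lm:rigid}\,(b), applied to $T\setminus\{e\}$, give
$\rho\le Ct\log^2(1/t)$. Measure the middle geodesic of either ring $e$ in the
other metric. By (S3) and Lemma~\ref{lm:flat}\,(b),\,(e), the two values of
$\la_e$ differ by at most $Ct\log^3(1/t)$. Fubini's theorem and summation over
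dyadic $t$ give \eqref{eq:layer}.

\smallskip\noindent{\em Step 3. The other Strebel points carry no mass.}
We first prove this for almost all $a$, by the argument used in the support
theorems for closed positive currents \cite[Chap.~III]{De}. By affine
invariance let $a_1=0$ and $a_2=1$, so that $(a,V)$ varies in an open subset of
$\bC^{2r}$. The sets $\{(a,V):V\in\cV_m\}$ are analytic of pure dimension $r$.
Combine their currents of integration with the weights defining the normalized
measure $M_{2^jn}$, and call the result $\Theta_j$. Since $V$ is bounded, the
$\Theta_j$ have locally bounded mass. To see this, take a cut-off $\chi(a)$,
move one $dd^c$ from $|V|^2$ to $\chi$ in
$\int\chi\,\Theta_j\wedge(dd^c|V|^2)^k\wedge(dd^c|a|^2)^{r-k}$, and use
induction on $k$. A limit point $\Theta$ is a closed, strongly positive current
with $\Theta\wedge d\mathrm{vol}(a)=\int\mu^a\,d\mathrm{vol}(a)$.

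If $f$ is a local holomorphic function, then $\Theta\wedge i\,df\wedge d\bar f$
has no mass on $\{\Re f=0\}$. Indeed, the positive current
$\Theta\wedge dd^c\sqrt{(\Re f)^2+\epsilon^2}$ has locally bounded mass as
$\epsilon\to0$, by integration by parts, and on $\{\Re f=0\}$ it is a constant
times $\epsilon^{-1}\Theta\wedge i\,df\wedge d\bar f$.

Stratify the pairs $(a,V)$ according to the multiplicities of the zeros of $V$
and their coincidences with the $a_i$. On a stratum of marked quadratic
differentials that are not global squares, the integrals of $\sqrt q\,dz$ along
suitable paths with ends in $Z$ are local coordinates
\cite[Corollary 2.3]{BCGGM}. Our $q$ has a simple pole, so it is not a square,
and these periods immerse each of our strata. At a Strebel point with $k<r$
vertical rings, the real part of every period is an integer combination of the
$k$ widths. So the real part of the period vector lies in a rational subspace
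of dimension at most $k$. Take local equations of the stratum, together with
holomorphic extensions of the real linear forms in the periods that vanish on
this subspace. Their differentials have rank at least $2r-k>r$.

The Strebel points in question are therefore covered by countably many sets of
the form $\{\Re f_1=\dots=\Re f_{r+1}=0\}$, where $f_1,\dots,f_{2r}$ are local
holomorphic coordinates. Expand $da_3\wedge\dots\wedge da_l$ in these
coordinates. Each term contains one of $df_1,\dots,df_{r+1}$, so by the
Cauchy--Schwarz inequality $\Theta\wedge d\mathrm{vol}(a)$ has no mass on such
a set. Hence $\mu^a=\mu_Q$ for almost all $a$.

The set of pairs $(a,V)$ having $r$ vertical rings of width at least $t$ and
circumference at most $2\pi$ is closed. By \eqref{eq:layer} its slice has
$\mu^a$-measure at least $1-C\sqrt t$ for almost all $a$. By the continuity of
$\mu^a$ the same holds for all $a$. Letting $t\to0$ we get $\mu^a=\mu_Q$ for
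all $a$. In particular $|\mu_Q|=1$.

\smallskip\noindent{\em Step 4. Proof of} (ii).
We use induction on $l$. For $l=2$ all the measures are the unit mass at $V=1$.
Let $\mu^*$ be the image of $\mu_{Q/(z-a_l)}$ under multiplication by $z-a_l$.
Theorem~\ref{th:match}\,(i) allows us to change the exponents, so
Lemma~\ref{lm:alg} and the induction hypothesis give
$$\nu_n\approx\nu_{n-1}+\binom{n+r-1}{r-1}\mu^* .$$
The levels in $M_n$ are less than $n$ and those in $M_{n+r}$ are at least $n$.
Hence there are numbers $0<u\le v$ with
$$\nu_n\approx M_n+u\mu^*,\qquad M_{n+r}\approx M_n+v\mu^* .$$
By \eqref{eq:Mn} the second relation becomes
$(|M_n|+v)\mu_Q\approx|M_n|\mu_Q+v\mu^*$. Multiply it by $u/v$ and add
$(1-u/v)|M_n|\mu_Q$ to both sides. This gives
$$(|M_n|+u)\,\mu_Q\approx|M_n|\,\mu_Q+u\mu^*\approx\nu_n ,$$
which is (ii) after increasing $\kappa$.

\smallskip\noindent{\em Step 5. The upper bound in} (i).
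For $V\in\cV_n$ let $h=h(V)$ be the $r$-th largest of the numbers $h_e$, or a
small constant $h_0$ if that is less. By (ii), \eqref{eq:layer},
Lemma~\ref{lm:flat}\,(e) and Lemma~\ref{lm:rigid}\,(a),
\begin{equation}\label{eq:layern}
\mu_n\{h<t\}\le C\sqrt t\qquad(n^{-1/3}\le t\le h_0).
\end{equation}
Suppose that $h\ge n^{-1/40}$, and let $T$ be the full system of wide rings of
$V$. By the same two lemmas these rings persist in the ball of radius $ch^3$
about $V$. There $\la=(\la_e)_{e\in T}$ is holomorphic and bounded, so with
$D=d\la(V)$ we have
\begin{equation}\label{eq:taylor}
\la(V')-\la(V)=D(V'-V)+O\big(h^{-6}|V'-V|^2\big).
\end{equation}
We claim that $\|D^{-1}\|\le C\log(1/h)$. Some piece has
$\hat n_e\ge n/(r+1)$. Moving one unit from it to another piece changes the
label vector by some $E\in\{0,\pm1\}^T$, and the $r$ vectors so obtained form a
basis of $\bZ^T$. Fix one of them and put $\de=h^8$. For
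$j=1,\dots,\lfloor\de n\rfloor$ there is a $V_j\in\cV_n$ with labels
$(n_e)+jE$ and widths at least $h/2$. Indeed, Lemma~\ref{lm:one} produces $V_j$
from $V_{j-1}$, starting with $V_0=V$. Lemma~\ref{lm:rigid}\,(b) then gives
$\rho(V_j/Q,V/Q)\le C\de\log(1/\de)$, and Lemma~\ref{lm:rigid}\,(a) gives the
bound on the widths. For the last $j$ the vector $w=(V_j-V)/\de$ satisfies
$$|w|\le C\log(1/h),\qquad Dw=E+O\big((\de n)^{-1}+h^2\log^2(1/h)\big)$$
by \eqref{eq:taylor}. If $h_0$ is small, this proves the claim.

Now consider either bijection of Theorem~\ref{th:match}. If
$h(V)\ge n^{-1/40}$, then $\la(V')-\la(V)=O(1/n)$, and the remainder in
\eqref{eq:taylor} is $o(1/n)$. So $|V-V'|\le C\log(1/h)/n$. The remaining $V$
form a proportion $O(n^{-1/80})$ of $\cV_n$ and move by at most $L^\kappa/n$.
By \eqref{eq:layern} the mean of $|V-V'|^p$ is $O(n^{-p})$. Therefore Steps 1
and 4 remain valid when $\approx$ means that the $W_p$-distance is $O(1/n)$.
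This is the upper bound in (i).

\smallskip\noindent{\em Step 6. The lower bound in} (i).
Choose a compact set $K\subset V_T(\Omega_T)$ with $\mu_Q(K)>0$. The map $\la$
is Lipschitz on $K$, so a ball of radius $t$ meets $K$ in a set of
$\mu_Q$-measure at most $Ct^r$. If $c$ is small, the balls of radius $c/n$
about any $\binom{n+r}{r}$ points miss half of the mass of $K$. Hence
$W_p\ge W_1\ge c\mu_Q(K)/(2n)$.

\smallskip\noindent{\em Step 7. Proof of} (iii).
Here classical oscillation theory suffices. Let $a_1<a_2<a_3$. For
$0\le j\le n$ let $z-t_j$ be the Van Vleck polynomial whose solution has $j$
zeros in $(a_1,a_2)$. It is classical that $a_1<t_j<a_3$, see \cite{BS}. Put
$$F(t)=\frac1\pi\int_{a_1}^{\min(t,a_2)}\sqrt{\frac{t-x}{Q(x)}}\,dx .$$
Then $F(a_1)=0$, $F(a_3)=1$ and $F'\ge c$. It is enough to prove that
$j=nF(t_j)+O(1)$. For then $F$ is the distribution function of the limit
$\mu_Q$, and both assertions follow.

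Let $t=t_j$, let $K$ be a large constant, and let $E$ be the subset of
$(a_1,a_2)$ on which $n^2|q|d^2<K$. It consists of boundedly many intervals. On
the complementary intervals we use the Liouville form \eqref{eq:liouville}
below, in which $|g|<\theta_n$ and $\int|g|\,ds=O(n)$ by
Lemma~\ref{lm:flat}\,(a),\,(b). An interval with $q>0$ contains at most one zero
of $S$. On an interval with $q<0$ the Pr\"ufer angle has derivative
$\sqrt{\theta_n}+O(|g|/n)$ with respect to flat length. Since $E$ has flat
length $O(1/n)$, there are $nF(t)+O(1)$ zeros off $E$.

Let $x\in E$ and let $a_i$ be the root of $Q$ nearest to $x$. Suppose that
$|x-t|<|x-a_i|/2$. Then \eqref{eq:lame} has bounded coefficients on the
interval between $t$ and $x$ rescaled to unit length, so $S$ has $O(1)$ zeros
there. Suppose that $|x-t|\ge|x-a_i|/2$. Then $n^2|x-t||x-a_i|\le C$. In the
variable $y=(z-a_i)/(x-a_i)$ the equation reads
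$yS''+(\al_i+yA_1)S'=A_2S$, with $A_1,A_2$ holomorphic and bounded for $|y|<3$.
The Frobenius series gives $|S|\le C|S(a_i)|$ for $|y|\le2$, so by Jensen's
formula $S$ has $O(1)$ zeros with $|y|\le1$. Taking the extreme points $x$ of
each kind, we find $O(1)$ zeros in $E$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:alg}]
The first assertions are essentially in \cite{Sh1,MR1}; we recall the argument
for the sake of uniformity. Write \eqref{eq:lame} as $QS''+PS'=\theta_nVS$.
Since $\theta_j\ne\theta_n$ for $j<n$, the coefficients of
$z^{n+r-1},\dots,z^r$ determine $S$. The remaining $r$ coefficients give the
equations for $V$, and multiplicities are those of this system.

A zero $x$ of $S$ of largest modulus cannot satisfy $|x|>2\max|a_i|$ for large
$n$, since then, summing over the other zeros $x'$,
$$n-1\le\Re\sum_{x'}\frac{2x}{x-x'}=-\Re\sum_i\frac{\al_ix}{x-a_i}
\le2\sum_i|\al_i| .$$
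Evaluating the equation on a large circle now bounds $V$. This also holds when
some $a_i$ coincide. Hence the solution set is finite and varies continuously,
with constant total multiplicity. For $a=0$ the equations are weighted
homogeneous of degrees $n+1,\dots,n+r$ in variables of weights $1,\dots,r$, so
the total is $\binom{n+r}{r}$.

Let $\al_l=0$. The substitution $S=(z-a_l)S_1$ leads to
$$QS_1''+\Big(P+\frac{2Q}{z-a_l}\Big)S_1'=\Big(\theta_nV-\frac{P}{z-a_l}\Big)S_1,$$
which gives the family (a). The family (b) is obvious. Suppose that
$a_1<\dots<a_l$ and $\al_i>0$ for $i<l$. By Stieltjes' theorem each family
consists of distinct points, and $S(a_l)\ne0$ in (b). So the families are
disjoint, and by counting they exhaust $\cV_n$. The sum of a polynomial in $V$
over any of these multisets is holomorphic in $(a,\al_1,\dots,\al_{l-1})$, so
the decomposition holds in general.
\end{proof}

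\begin{proof}[Proof of Lemma~\ref{lm:flat}]
(a) For large $z$ both sides are comparable to $1$, so let $z$ be bounded. On
the disc of radius $d(z)/2$ about $z$ the function $|q|$ varies by a bounded
factor, which gives the lower bound. Let $z_0\in Z$ be nearest to $z$. For $w$
on the segment $[z,z_0]$ we have $|V(w)|\le2^r|V(z)|$ and
$|w-a_i|\ge|z-a_i||w-z_0|/d(z)$. Only one $a_i$ can be close to $w$, so
$|q(w)|\le C|q(z)|\,d(z)/|w-z_0|$. Integration gives the upper bound.

(b) In a bounded region $|q|$ is bounded below off small discs about the zeros
of $V$. So a path of small flat length there has small Euclidean diameter. We
may assume that $t$ is small. Cut $\ga$ into boundedly many short arcs. An arc
that meets $\{\si<t\}$ lies, with its $t$-neighbourhood, in a disc containing
at most one $a_i$. The differential is holomorphic on this disc, or on its
double cover branched at $a_i$. By (S2), two points of the lifted arc within
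distance $t$ of the same lifted point of $Z$ are at most $2t$ apart along the
arc. This gives the bound on the length. The set $\{\si<t\}$ is swept out by
geodesics of length less than $t$ issuing from $Z$, so its area is at most
$Ct^2$. The three integrals are now bounded by dyadic summation. For a thin
ring, apply the first of them to each closed geodesic and add the third.

(c) The bound on lengths follows from the first remark in (b). The outer
cylinder contains a fixed neighbourhood of $\infty$, and no other closed
geodesic enters it. Hence rings lie in a bounded region and have bounded area
and width. Fix small disjoint discs about the $a_i$. A closed geodesic of a
ring has boundedly many arcs in these discs that reach the concentric discs of
half the radius. Each such arc is simple, hence homotopic to an arc of the
boundary circle. The rest of the geodesic splits into boundedly many arcs of
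small diameter. So the class contains a curve of bounded Euclidean length that
stays away from the $a_i$, and there are boundedly many such classes.

(d) A compact part of a cylinder survives a small change of $(a,V)$, because
$\xi$ changes little on a slightly larger part; compare the proof of
Lemma~\ref{lm:rigid}\,(a). Conversely, the maps $\xi\mapsto z$ of a sequence of
rings of class $e$, with widths bounded below, form a normal family. By
Hurwitz's theorem a limit map omits $Z$, so it parametrizes a part of a ring of
the limit differential.

(e) We have $\om^2\asymp|q-\tilde q|^2/(|q|+|q-\tilde q|)$, which gives the
bounds for $\rho$. The function $x\mapsto x^2/(|q(z)|+x)$ is convex and
increasing, so its composition with $|q-\tilde q|$ is subharmonic on the disc
of radius $d(z)/2$ about $z$. Hence $\om(z)\le C\rho/d(z)$, and we apply (a).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:rigid}]
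(a) Put $\eta=\de\log(1/\de)$. Since widths are bounded, we may assume that
$\eta$ is small. The universal cover of the ring is a strip in the $\xi$-plane,
with deck translation by the period $b$. Remove margins of width $C\de$ from
it. By Lemma~\ref{lm:flat}\,(e), on the remaining strip a branch $\Phi$ of
$\int\sqrt{\tilde q}\,dz$ satisfies
$$|\Phi'(\xi)-1|\le C\de/\si\le1/2 .$$
So $\Phi$ is injective, and $\Phi(\xi+b)=\Phi(\xi)+\tilde b$ for some
$\tilde b$. By Lemma~\ref{lm:flat}\,(b), $\Phi(\xi)-\xi$ varies by at most
$C\eta$ on a fundamental rectangle. In particular $|\tilde b-b|\le C\eta$, and
the image of $\Phi$ contains a straight strip parallel to $\tilde b$ of width
at least $h_e(q)-C\eta$. This strip covers a part of a ring of $\tilde q$ in
the class $e$.

(b) Put $G=|\Re(\sqrt{\tilde q}\,\overline{\sqrt q})|$. Then
$$\rho^2=\int_\bC(|q|-G)+\int_\bC(|\tilde q|-G),\qquad
\big||q|-G\big|\le|q|^{1/2}\om ,$$
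and both integrals converge absolutely. By Lemma~\ref{lm:flat}\,(e), the
complement of the rings $T$ and the outer cylinder of $q$ contributes at most
$C\rho J_T(q)\le C\rho\de$ to the first integral.

Consider a ring $e\in T$, with widths $h,\tilde h$ and periods $b,\tilde b$,
and let $\varphi\in[0,\pi/2]$ be the angle between the lines $\bR b$ and
$\bR\tilde b$. On a closed geodesic of $q$ in this ring we have
$\sqrt q\,dz=u\,ds$ with $u=b/|b|$. By (S3) for $\tilde q$,
$$\oint\frac G{|q|}\,ds=\oint\big|\Re(\bar u\sqrt{\tilde q}\,dz)\big|
\ge|\tilde b|\cos\varphi .$$
So the ring contributes at most $h(|b|-|\tilde b|\cos\varphi)$ to the first
integral. In the outer cylinder $b=\tilde b$, and the contribution is at most
$0$. Treat the second integral in the same way. The two bounds for $e$ add up
to
$$(h-\tilde h)(|b|-|\tilde b|)+(h|\tilde b|+\tilde h|b|)(1-\cos\varphi)
\le C\de|h-\tilde h|+C\de^2 .$$
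We may assume that $\rho\ge\de$. Then $|h-\tilde h|\le C\rho\log(1/\de)$, by
(a) if $\rho\le1/2$ and trivially otherwise. Hence
$\rho^2\le C\rho\de\log(1/\de)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:wkb}]
Put $N=\sqrt{\theta_m}=m+O(1)$ and $\psi=Sq^{1/4}\prod(z-a_i)^{\al_i/2}$.
Liouville's transformation turns \eqref{eq:lame} into
\begin{equation}\label{eq:liouville}
\frac{d^2\psi}{d\xi^2}=(N^2+g)\psi,\qquad
|g|\le\frac{C}{|q|d^2}\le\frac C{\si^2}.
\end{equation}
With primes denoting $d/d\xi$, put $w=\psi'/\psi$ and $\ze=(w-N)/(w+N)$. Then
\begin{equation}\label{eq:riccati}
\ze'=-2N\ze+\frac{g(1-\ze)^2}{2N},\qquad
w-N=\frac g{w+N}-\big(\log(w+N)\big)'.
\end{equation}
Reversing the sign of $\xi$ replaces $\ze$ by $1/\ze$, and $\ze=1$ at the zeros
of $S$.

Consider a path made of at most two geodesics of bounded length, along which
$\si\ge\de_0/8$ and $\Re\xi$ does not decrease. Suppose that $|\ze|\le1$ at its
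start. By Lemma~\ref{lm:flat}\,(b), $\int|g/N|\,ds\le C/(n\de_0)=C/L^2$. Since
$\Im N$ is bounded, variation of constants in \eqref{eq:riccati} shows that
$\ze$ stays bounded along the path, and that
\begin{equation}\label{eq:small}
|\ze|\le C/L^2\quad\text{once $\Re\xi$ has increased by $\de_0/8$.}
\end{equation}
On a geodesic of bounded length where $\si\ge\de_0/8$ and $|\ze|\le C/L^2$, the
second identity in \eqref{eq:riccati} gives
\begin{equation}\label{eq:phase}
\int d\log\psi=N\int d\xi+o(1).
\end{equation}

(a) Take a point of the ring at distance at least $\de_0/4$ from the boundary,
and choose the sign of $\xi$ so that $|\ze|\le1$ there. Move by $\de_0/8$ in
the positive real direction. Then go around the closed geodesic $\ga$ through
the point reached, in a direction in which $\Re\xi$ does not decrease. By
\eqref{eq:small}, formula \eqref{eq:phase} holds on $\ga$. Orienting $\ga$
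positively, we get
$$\frac1{2\pi i}\oint_\ga d\xi
=\frac{\#\{\text{zeros of $S$ inside }\ga\}}{m}+O(1/n).$$
The left side has modulus at least $c$, so this can hold for only one of the
two signs of $\xi$. At a zero of $S$ both signs would have been allowed. This
proves the first two assertions, and the bound on the circumference follows.

The directions of two wide rings differ by $O(1/n)$. A closed geodesic of one
that entered the other would have to cross it, and so would have length at
least $cn\de_0=cL^2$. This is impossible.

(b) Suppose first that the map $\xi\mapsto z$ is injective on the smaller
rectangle $|\Re\xi|<\de_0$, $|\Im\xi|<10$. There $\si\ge\de_0$. Choose the sign
so that $|\ze(0)|\le1$. Then \eqref{eq:small} and \eqref{eq:phase} apply on the
part $\Re\xi>\de_0/2$. Since $(\log(\psi/S))'=O(1/\si)$, on this part
$$\log S=m\xi+\mathrm{const}+O(L).$$
Here $m\de_0\ge L^2/3$. Apply Rouch\'e's theorem on the discs of radius
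$\de_0/5$ about the points $3\de_0/4+2\pi ij/m$, $|2\pi j|\le9m$. It shows that
$S$ takes one and the same value at more than $m$ distinct points, which is
absurd.

So two points $\xi_1\ne\xi_2$ of the smaller rectangle have the same image.
Near $\xi_1$ either $z(\xi)=z(\xi_1+\xi_2-\xi)$ or $z(\xi)=z(\xi+b)$, where
$b=\xi_2-\xi_1$. The first identity, continued to the midpoint, would give
$z'=0$ there. Thus the second one holds, and the segments
$[\xi-b/2,\xi+b/2]$, $|\xi|<\de_0$, are mapped to closed geodesics of length
less than $21$. This proves (b).

(c) By (b), a point outside the wide rings and the outer cylinder is joined to
$Z$ by a geodesic along which $\Re\xi$ changes by at most $2\de_0$ and $\Im\xi$
by at most $11$. If this geodesic makes the angle $\varphi$ with the vertical,
its length is at most $\min(12,2\de_0/|\sin\varphi|)$. Polar coordinates about
the points of $Z$ and Lemma~\ref{lm:flat}\,(b) give
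\[
J_T(q)\le C\de_0+CL\int_0^\pi\min\Big(12,\frac{2\de_0}{\sin\varphi}\Big)d\varphi
\le C\de_0L^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:path}]
Cut each ring of $T$ along its middle geodesic and insert a flat cylinder of
width $sH$, where the constant $H=H(c_0)$ is chosen below. The new surface is
conformally a plane, which we normalize by keeping $a_1$ and $a_2$ fixed. Its
quadratic differential has at most simple poles at the $l$ marked points and is
asymptotic to $dz^2/z^2$ at infinity. So it defines a pair $(a^s,V^s)$. This
pair is continuous in $s$, because nearby surfaces are related by
quasiconformal maps of small dilatation. Collapsing inserted cylinders does not
increase distances. This gives (b), and it shows that curves in all classes
still have length at least $c$.

Truncate the outer cylinder at height $1$. The remaining surface has bounded
area, and a curve in any class has length at least $\min(c,1)$ in it. By the
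length--area inequality, annuli in all classes have bounded modulus. This keeps
$a^s$ in a compact set. The height in the outer cylinder is the Green function
of a continuum containing $a_1$ and $a_2$, so it is bounded on bounded sets.
Hence the unit disc has bounded flat area, and $V^s$ is bounded. This proves
(a).

Call a configuration {\em nested} if it is equipped with disjoint round annuli
$t_e/R<|z-c_e|<Rt_e$ in the classes $e\in T$, free of the $a_i$. Here
$R=R(c_0)$ is large. An annulus of large modulus contains an essential round
annulus whose modulus is smaller by at most an absolute constant
\cite[Theorem 2.1]{Mc}. So $a^1$ is nested if $H$ is large. Let $D_e$ be the
disc $|z-c_e|\le t_e$. We claim that the following holds for large $m$,
uniformly on compact families of nested configurations.

\smallskip
{\em Suppose that $D_e$ contains at least $c_0m$ zeros of $S$, or that $e$ is a
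wide ring with label at least $c_0m$. Then the annulus
$R^{-1/4}\le|z-c_e|/t_e\le R^{1/4}$ lies in a ring of class $e$, at distance at
least $1$ from its boundary. In particular it contains no zeros of $S$, and the
label of $e$ is the number of zeros in $D_e$.}
\smallskip

It suffices to consider a sequence with $m\to\infty$ along which the
configurations, the polynomials $V$ and the root-counting measures of $S$
converge. Let $q$ and $\nu$ be the limits, and normalize $c_e=0$, $t_e=1$. The
functions $p=S'/(mS)$ converge in $L^1_{loc}$ to the Cauchy transform
$\mathcal C$ of $\nu$. Also $p'/m\to0$ in measure, since
$|p'/m|^{3/4}\le m^{-3/2}\sum_{S(x)=0}|z-x|^{-3/2}$. So \eqref{eq:lame} gives
the familiar relation $\mathcal C^2=q$ almost everywhere, as in
\cite{MR1,STT}.

We have $\int_{|z|<t}|\mathcal C|\le2\pi t$ for all $t$. Since $|q|^{1/2}$ is
subharmonic in the annulus, the function $f=z^2q$ satisfies $|f|\le144$ for
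$2/R<|z|<R/2$. Its Laurent series then gives $f=f_0+O(R^{-1/2})$ for
$R^{-1/2}\le|z|\le R^{1/2}$, with an absolute constant. Each of the two
hypotheses forces $|f_0|\ge c_0^2/2$. For the first one, use that
$\nu\{|z|<t\}$ is the mean of $z\,\mathcal C$ over $|z|=t$ for almost all $t$.
For the second one, use that by (S3) the unit circle has flat length at least
$2\pi c_0$. Thus $d\xi/d\log z=\sqrt{f_0}\,(1+O(R^{-1/2}))$, with a constant
depending only on $c_0$. As in the proof of Lemma~\ref{lm:rigid}\,(a), for
large $R$ we get a cylinder of circumference less than $80$ that contains the
smaller annulus at distance more than $2$ from its boundary. This proves the
claim.

By the claim, the number in (c) is the number of elements of $\cV_m$ with
exactly $n_e$ zeros in each $D_e$. Also by the claim, it does not change when
the $\al_i$ and the nested configuration move continuously. Shrink the discs
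$|z-c_e|<Rt_e$, together with their contents, until they can be moved like
points within the pieces containing them. We can then bring all the $a_i$ and
$c_e$ to the real axis, and change all the $\al_i$ to $1$. By (a) these
deformations can be chosen in one compact family.

In the real configuration every zero $x$ of $S$ satisfies
$\sum_{x'\ne x}2/(x-x')+\sum_i1/(x-a_i)=0$. Suppose that the rightmost zero in
$D_e$ were to the right of all the $a_i\in D_e$. In our normalization, the
terms coming from $D_e$ would add up to at least $(c_0m-1)R^{1/4}$, and the
others to $O(mR^{-1/4})$. This is impossible for large $R$, and the same
applies on the left. So a solution has $n_e$ zeros in $D_e$ if and only if it
has $n_e$ zeros between the extreme points $a_i\in D_e$. The $r+1$ intervals
between consecutive $a_i$ fall into groups of $k_e$, one group for each piece,
and we have prescribed $\hat n_e$ zeros in the group of $e$. Stieltjes' theorem
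gives \eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:one}]
By Lemma~\ref{lm:flat}\,(c) we have $n_e\ge c_0n$ for some $c_0>0$. Follow the
path of Lemma~\ref{lm:path}. For any $s$, compare $V^s$ with an element of
$\cV_n$ that has wide rings $T$ with labels $n_e$. By Lemmas~\ref{lm:wkb}\,(c)
and~\ref{lm:rigid}, the widths of this element are at least
$n^{-1/2}/2>\de_0$. So such elements neither appear nor disappear as $s$
varies. For $s=1$ their number is $1$ by \eqref{eq:count}, since all $k_e=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:match}]
Call the elements of $\cV_n$ and $\cV'$ {\em items}, of charge $+1$ and $-1$
respectively. In case (ii) a negative item is a pair $(V,\epsilon)$ with
$V\in\cV_m$, $\epsilon\in\{0,1\}^{r+1}$ and $2m+\sum\epsilon_i=n$. We redefine
its labels as follows. Extend the system of wide rings of $V$ to a full system,
and assign one coordinate of $\epsilon$ to each of its $r+1$ pieces. The new
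label of a wide ring $e$ is $2n_e$ plus the sum of the coordinates assigned
inside $e$. The resulting multiset of labelled items does not depend on the
choices made. For all items we now have $\la_e=(\text{label of }e)/n+O(1/n)$.

Suppose that a system $T$ and labels of size at least $cn$ are given. At the
end of a path from Lemma~\ref{lm:path}, with $c_0=c/2$,
\begin{equation}\label{eq:neutral}
\text{the items with wide rings $T$ and the given labels have total charge $0$.}
\end{equation}
In case (i) this is immediate from \eqref{eq:count}. In case (ii) the piece of
$e$ receives $k_e$ coordinates of $\epsilon$, and we use \eqref{eq:count}
together with the identity $(1-x)^{-k}=(1+x)^k(1-x^2)^{-k}$.

Let $\de_0\le\tau\le n^{-2/3}$. Call two items {\em $\tau$-neighbours} if every
class having width at least $\tau$ for one of them is wide for both and has the
same label for both. Define the distance between two items as the maximum of
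$|V-V'|$ and of all the differences of their widths $h_e$. For
$\tau$-neighbours, let $T$ consist of the classes just mentioned. Both items
have $J_T\le C\tau L^2$, by Lemmas~\ref{lm:wkb}\,(c) and~\ref{lm:flat}\,(b). So
Lemma~\ref{lm:rigid} shows that
\begin{equation}\label{eq:near}
\text{$\tau$-neighbours are at distance at most $\tau L^5$.}
\end{equation}
A {\em $\tau$-cluster} is a class of the equivalence relation generated by
$\tau$-neighbours. From now on $\tau$ is $1/n$ times a bounded power of $L$. We
put $B=L^{6(r+1)}$.

\smallskip\noindent{\em A $\tau$-cluster has diameter at most $B\tau$.}
We show by downward induction on $j$ that a chain of $\tau$-neighbours, along
which $j$ fixed classes keep width at least $\tau$, has diameter at most
$\Delta_j=\tau L^{6(r-j+1)}$. The labels of these $j$ classes are constant
along the chain. If $j=r$ there are no other wide rings, and \eqref{eq:near}
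applies to any two items of the chain. Let $j<r$. If all other widths stay
below $3\Delta_{j+1}$, then any two items are $3\Delta_{j+1}$-neighbours, and
\eqref{eq:near} applies again.

Otherwise some further class has width at least $3\Delta_{j+1}$ at some item.
Take the maximal subchain through this item on which that width stays at least
$\tau$. By induction its diameter is at most $\Delta_{j+1}$, so the width is at
least $2\Delta_{j+1}$ at its ends. At an adjacent item it would still exceed
$\tau$, by \eqref{eq:near}. Hence the subchain is the whole chain. The case
$j=0$ is our assertion.

\smallskip\noindent{\em Clusters have charge zero.}
For $0\le k\le r+1$ put $\tau_k=\de_0B^{3(r+1-k)}$ and $H_k=B^2\tau_k$, so that
$\tau_k=BH_{k+1}$. We prove the following statement by downward induction on
$k$, for all compact sets of configurations.
\begin{itemize}
\item[$(P_k)$] For large $n$, a $\tau_k$-cluster containing an item with $k$
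rings of width at least $H_k$ has charge $0$.
\end{itemize}
No item has $r+1$ wide rings, so $(P_{r+1})$ is vacuous. Assume $(P_{k+1})$.
Let $X$ be a cluster as in $(P_k)$, and let $T$ be the system of the $k$ rings.
All items of $X$ have these rings, with widths at least $H_k/2$ and hence with
the same labels. Call an item {\em admissible} if it has wide rings $T$ with
these labels. Call it {\em central} if, in addition, all its other rings have
width less than $H_{k+1}$. Call a $\tau_{k+1}$-cluster {\em good} if all its
items are admissible and have $h_e\ge H_{k+1}$ for $e\in T$. By $(P_{k+1})$,
\begin{equation}\label{eq:good}
\text{a good cluster without central items has charge $0$.}
\end{equation}
The set $X$ is a union of good clusters, so we may assume that it contains a
central item $(a,V)$. Any two central items are $\tau_k$-neighbours, so $X$
contains all of them.

Take the path $(a^s,V^s)$ of Lemma~\ref{lm:path} for this item and the system
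$T$. The definitions above, and \eqref{eq:good}, apply to each configuration
$a^s$. Let $I(s)$ be the total charge of all good clusters for $a^s$. By
\eqref{eq:good}, $I(0)$ is the charge of $X$. For $s=1$ all admissible items
have $h_e\ge1$ for $e\in T$, so they form exactly the union of the good
clusters. Hence $I(1)=0$ by \eqref{eq:neutral}.

It remains to show that $I$ is locally constant. Fix $s$, and let $A$ be the
set of admissible items whose other rings have width less than $2H_{k+1}$.
These items and $V^s$ all have $J_T\le CH_{k+1}L^2$, and their $\la_e$ agree up
to $O(1/n)$. By Lemmas~\ref{lm:rigid} and~\ref{lm:path}\,(b), the items of $A$
have $h_e\ge H_k/3$ for $e\in T$. Let $Y$ be the union of the
$2\tau_{k+1}$-clusters that meet $A$. By the bound on diameters, all its items
are admissible and have $h_e\ge H_k/4$ for $e\in T$.

For $s'$ close to $s$, continuity gives a bijection between the items for $a^s$
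and for $a^{s'}$. No new wide rings appear, so in case (ii) we can keep the
same full systems, and the labels of wide rings are preserved. Items that are
$\tau_{k+1}$-neighbours at $s'$ are $2\tau_{k+1}$-neighbours at $s$, and items
that are central at $s'$ come from $A$. Therefore the image of $Y$ is a union
of good clusters and contains all central items. By \eqref{eq:good}, $I(s')$
equals the charge of $Y$. This proves $(P_k)$.

\smallskip
By $(P_0)$ every $\tau_0$-cluster has charge $0$. Match the positive and
negative items within each cluster in any way. Matched items are at distance at
most $B\tau_0=B^{3r+4}L^2/n$. A ring of width at least $n^{-1/2}$ keeps width
at least $\tau_0$ throughout the cluster. So it keeps its label, and $\la_e$
changes by $O(1/n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:roots}]
By Ostrowski's classical estimate, the roots of two bounded monic polynomials
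$V,V'$ of degree $r$ can be paired off within distance $C|V-V'|^{1/r}$. So the
first assertion follows from Theorem~\ref{th:main}\,(ii). In the real cubic
case $\mu_Q$ is the measure of \cite[Theorem 1]{BS}, since both are the limit
of $\mu_n$. Its density is bounded below, and the second assertion follows from
Theorem~\ref{th:main}\,(iii).
\end{proof}

\section{Remarks and Conjectures}

\subsection*{1.} The roots of $Q$ have to be distinct in
Theorem~\ref{th:main}. Consider the equation $z^3S''+S'=\theta(z-t)S$ with
$\theta=n(n-1)$. The numbers $\theta t$ are the eigenvalues of the tridiagonal
operator
$$z^j\mapsto\big(\theta-j(j-1)\big)z^{j+1}-jz^{j-1},\qquad 0\le j\le n.$$
Symmetrizing its matrix shows that $t=O(n^{-1/2})$ for all of them, while the
trace of its square gives $\sum t^2\to-1/2$. So $\mu_n$ converges to the unit
mass at $0$, and the $W_p$-distance has exact order $n^{-1/2}$ for every $p$.

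\begin{problem}
Find the rate of convergence when $Q$ has multiple roots.
\end{problem}

\subsection*{2.} Outside the case (iii) we have not been able to remove the
logarithm from Theorem~\ref{th:main}\,(ii). One obstacle is that, when two
points of $Z$ nearly collide, changing a label by $1$ may change the widths by
about $(\log n)/n$. The clusters in the proof of Theorem~\ref{th:match} are
defined by widths, so they have to be taken larger than $1/n$. We conjecture
that this loss is due to the method.

\begin{problem}
Prove that $W_\infty(\mu_n,\mu_Q)=O(1/n)$ for all distinct $a_i$ and all
$\al_i$.
\end{problem}

\end{document}
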